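\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Proof of the Local Central Limit Theorem for Clique Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
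Cohen Antonir, Hoshen, and Zhukovskii recently proved that the number of copies of $K_r$ in $G_{n,p}$ satisfies a local central limit theorem whenever $n^{-2/(r-1)}\ll p\le 1/2$. We give a short proof of their theorem, with the error term $O(\psi^{-1/2}\log\psi)$, where $\psi=\min\{n^2p,\,n^rp^{\binom r2}\}$. This matches the last of their four quantitative bounds and improves the other three. The proof is an induction on $r$. Low frequencies are treated by exposing the graph in two rounds, and high frequencies by passing to the neighbourhood of a vertex.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of a graph $G$, and $G[S]$ for the subgraph induced by $S$. In the random graph $G_{n,p}$, each pair of elements of $[n]=\{1,\dots,n\}$ is an edge with probability $p$, independently. For a fixed graph $H$, let $X_H$ be the number of subgraphs of $G_{n,p}$ isomorphic to $H$. By the work of Erd\H{o}s and R\'enyi~\cite{ER} and Bollob\'as~\cite{Bol}, copies of $H$ appear at $p=n^{-1/m(H)}$, where $m(H)$ is the largest value of $e(J)/v(J)$ over non-empty $J\subseteq H$. Ruci\'nski~\cite{Ruc} showed that $X_H$ is asymptotically normal when $p\gg n^{-1/m(H)}$ and $n^2(1-p)\gg1$, and Barbour, Karo\'nski, and Ruci\'nski~\cite{BKR} bounded the rate of convergence.

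A \emph{local central limit theorem} (LCLT) says that the individual probabilities $\Pr(X_H=x)$ also follow the normal density. Gilmer and Kopparty~\cite{GK} conjectured that, for connected $H$, this holds throughout Ruci\'nski's range. For cliques and $p\le1/2$, the conjecture was proved by Cohen Antonir, Hoshen, and Zhukovskii~\cite{CHZ}. The purpose of this paper is to give a much shorter proof of their result.

Let $X_r=X_{K_r}$ have mean $\mu_r$ and variance $\sigma_r^2$. Put $X_r^*=(X_r-\mu_r)/\sigma_r$ and $\cL_r=(\mathbb Z-\mu_r)/\sigma_r$, and let
\[
 \Phi_r(n,p)\coloneqq\sup_{x\in\cL_r}\left|\sigma_r\Pr(X_r^*=x)-\frac1{\sqrt{2\pi}}e^{-x^2/2}\right|.
\]
We use the parameters
\begin{equation}\label{eq:parameters}
 s\coloneqq\binom r2,\qquad \lambda\coloneqq n^rp^s,\qquad \nu\coloneqq\frac{\lambda}{n^2p},\qquad D\coloneqq\max\{1,\nu\},\qquad \psi\coloneqq\frac\lambda D=\min\{\lambda,n^2p\}.
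\end{equation}
Up to constant factors, $\lambda$ is the expected number of copies of $K_r$, and $\nu$ is the expected number of copies through a given edge that is present.

\begin{theorem}\label{thm:main}
For every integer $r\ge3$ there is a constant $C$ such that, whenever $0<p\le1/2$ and $\psi\ge C$,
\[
 \Phi_r(n,p)\le C\cdot\frac{\log\psi}{\sqrt\psi}.
\]
\end{theorem}

This contains the main theorem of~\cite{CHZ}, which we now state. Here $m(K_r)=\frac{r-1}2$, and $m_2(K_r)=\frac{r+1}2$ is the $2$-density of $K_r$.

\begin{corollary}[{\cite[Theorem 1.1]{CHZ}}]\label{cor:CHZ}
Let $r\ge3$ and $n^{-1/m(K_r)}\ll p\le1/2$. Then $\Phi_r(n,p)=o(1)$. Moreover, for all constants $\delta>0$ and $0<c<\frac3{2r}$,
\[
 \Phi_r(n,p)=\begin{cases}
 O\bigl(n^{-1+\delta}p^{-1/2}\bigr)&\text{if }p\ge n^{-c},\\[2pt]
 O\bigl(n^{\delta}p^{3/2}\bigr)&\text{if }n^{-1/m_2(K_r)}(\log n)^{\frac{4r}{s-1}}\le p<n^{-c},\\[2pt]
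 O\bigl((\log n)^{46r}/\sqrt\lambda\bigr)&\text{if }n^{-1/m(K_r)}(\log n)^{128}\le p<n^{-1/m_2(K_r)}(\log n)^{\frac{4r}{s-1}},\\[2pt]
 O\bigl((\log\lambda)/\sqrt\lambda\bigr)&\text{if }p<n^{-1/m(K_r)}(\log n)^{128}.
 \end{cases}
\]
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} is stronger than Corollary~\ref{cor:CHZ} in the first three ranges, and equal to it in the fourth. We do not address graphs other than cliques: our induction relies on the fact that deleting a vertex from $K_r$ leaves a clique.
\end{remark}

The first results in this direction concerned triangles. Gilmer and Kopparty~\cite{GK} treated constant $p$, R\"ollin and Ross~\cite{RR} treated $n^{-1}\ll p=O(n^{-1/2})$, and Ara\'ujo and Mattos~\cite{AM} treated the range in between. For constant $p$, Berkowitz~\cite{Ber16,Ber18} obtained quantitative theorems for triangles and then for cliques, Sah and Sawhney~\cite{SS} for all connected graphs, and Sah, Sawhney, and Zhu~\cite{SSZ} for joint counts. Fox, Kwan, and Sauermann~\cite{FKSa,FKSb} studied the related anti-concentration problem.

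The proof in~\cite{CHZ} develops Berkowitz's decoupling method. It decouples along a family of vertex partitions, estimates high moments of the resulting signed clique counts, and patches together the intervals of frequencies obtained from the different partitions. Our proof needs none of these steps and uses no lemma from~\cite{CHZ}. It quotes only three textbook concentration inequalities and, as does~\cite{CHZ}, the central limit theorem of~\cite{BKR}.

\subsection*{Proof strategy for Theorem~\ref{thm:main}}
By Fourier inversion, the task is to bound $|\E[e^{i\theta X_r}]|$ for $\theta\in[0,\pi]$. To make an induction possible, we prove a bound that uses only the randomness inside a linear-sized set of vertices. For $S\subseteq[n]$, let $\cF_S$ be the $\sigma$-algebra generated by the indicators of the pairs that are \emph{not} contained in $S$, and set
\[
 \rho_r(n,S,\theta)\coloneqq\E\Bigl|\E\bigl[e^{i\theta X_r}\mid\cF_S\bigr]\Bigr|.
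\]
In particular, $\rho_r(n,[n],\theta)=|\E[e^{i\theta X_r}]|$.

\begin{lemma}\label{lem:key}
For every integer $r\ge2$ and every $\alpha\in(0,1]$ there is $c>0$ with the following property. For every $K>0$ there is $C>0$ such that, for all $n$, all $0<p\le1/2$, all $S\subseteq[n]$ with $|S|\ge\alpha n$, and all $\theta\in[0,\pi]$,
\[
 \rho_r(n,S,\theta)\le\exp\bigl(-c\,\theta^2\lambda D\bigr)+C\psi^{-K}.
\]
\end{lemma}

Since $\sigma_r^2=\Theta(\lambda D)$, this says that the characteristic function decays at the Gaussian rate until it is smaller than any fixed power of $1/\psi$.

\subsection*{Organisation of the paper}
Section~\ref{sec:overview} outlines the proof of Lemma~\ref{lem:key} and gives the sources of its ideas. Section~\ref{sec:prelim} contains the tools, and Section~\ref{sec:typical} the properties of the random graph that we need. In Section~\ref{sec:derivation} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:CHZ} from the lemma, which is then proved in Sections~\ref{sec:low} and~\ref{sec:high}.

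\section{Proof overview}\label{sec:overview}

\subsection{Two rounds of exposure}
We first reveal a random graph $\Gamma$ that is twice as dense inside $S$, and then toss a fair coin for each edge of $\Gamma[S]$. Given $\Gamma$, the count $X_r$ is a polynomial in these coins, with about $\lambda$ monomials, and each coin occurs in at most about $D$ of them. The characteristic function of such a polynomial is governed by its variance for $\theta$ up to about $1/D$ (Lemma~\ref{lem:poly}). This principle is known. It follows from the cumulant bounds of F\'eray, M\'eliot, and Nikeghbali~\cite[Section 9]{FMN}, which were used in~\cite{DMN} to obtain local limit theorems for subgraph counts on coarser scales. We prove it by a zero-freeness induction in the style of Dobrushin (see~\cite{ScSo}) and Barvinok~\cite{Bar}. The role of the first round is to reduce the number of monomials per variable from order $n^{r-2}$ to about $D$.

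When $\nu$ is polynomially small, most cliques of $\Gamma$ share no edge with any other clique. They contribute independent Bernoulli variables, and this settles all $\theta\le\pi$ at once. The near-disjointness of sparse cliques is also what drives the sparse case in~\cite{CHZ}.

\subsection{Passing to a neighbourhood}
The copies of $K_r$ through a vertex $v$ are the copies of $K_{r-1}$ in its neighbourhood, which spans a random graph on about $np$ vertices. One application of the Cauchy--Schwarz inequality therefore bounds $\rho_r^2$ by $\rho_{r-1}$ for that graph. The smaller count has standard deviation $\Omega(\nu/\sqrt p)$, so induction handles every $\theta$ somewhat larger than $\sqrt p/\nu$. This step is the simplest instance of decoupling~\cite{Ber18}. Ara\'ujo and Mattos~\cite{AM} resample a single vertex to treat the highest frequencies for triangles, and Fox, Kwan, and Sauermann~\cite{FKSa,FKSb} also separate the copies through a vertex from the rest.

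\subsection{Closing the gap}
As $\sqrt p/\nu<1/\nu$, the two ranges overlap unless $p$ is large, in which case a narrow window around $\theta=1/\nu$ remains. There we apply the induction hypothesis at a multiple of $\theta$. This shows that each vertex damps the characteristic function slightly, and we multiply the effects of a small set of vertices. The interaction between these vertices is removed by a Taylor expansion, as in~\cite{Ber18,SS,CHZ}. Because $p$ is large, the bounded differences inequality is enough to control the remainder.

\section{Preliminaries}\label{sec:prelim}

From now on $G\sim G_{n,p}$ with $0<p\le1/2$, and a \emph{clique} is a copy of $K_r$. Implicit constants may depend on $r$, on $\alpha$, and on any parameter shown as a subscript. A quantity is \emph{negligible} if it is $O_K(\psi^{-K})$ for every $K>0$. As $\psi\le n^2$, this includes every quantity that is $O_K(n^{-K})$ for every $K>0$. Lemma~\ref{lem:key} is trivial for bounded $\psi$, so we always assume that $\psi$, and hence $n$, is large.

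\subsection{Counting cliques}
Let $r\ge3$. Since $\nu^{1/(r-2)}=np^{(r+1)/2}$, we have
\begin{equation}\label{eq:np2}
 np^2\ge\nu^{1/(r-2)},
\end{equation}
and, for $2\le j\le r$,
\begin{equation}\label{eq:nuj}
 \nu_j\coloneqq n^{r-j}p^{s-\binom j2}=\bigl(np^{(r+j-1)/2}\bigr)^{r-j}\le\nu^{(r-j)/(r-2)}\le D.
\end{equation}
As $\nu_2=\nu$ and $\nu_r=1$, it follows that $\max_j\nu_j=D$ and $\psi=\min_{2\le j\le r}n^jp^{\binom j2}$. Summing over ordered pairs of cliques $F,F'\subseteq K_n$ with a common edge, we get
\begin{equation}\label{eq:pairs}
 \sum_{F,F'}p^{e(F\cup F')}=\Theta\Bigl(\lambda\sum_{j=2}^r\nu_j\Bigr)=\Theta(\lambda D).
\end{equation}
The indicators of such a pair have covariance between $\frac12p^{e(F\cup F')}$ and $p^{e(F\cup F')}$, so $\sigma_r^2=\Theta(\lambda D)$.

\subsection{Concentration inequalities}
The following can be found in~\cite[Chapter 2]{JLR}.
\begin{itemize}[leftmargin=2em]
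\item \emph{Chernoff's bound.} If $Y$ is a sum of independent Bernoulli variables and $\E Y\le M$, then $\Pr(Y\le\E Y/2)\le e^{-\E Y/8}$ and $\Pr(Y\ge2M)\le e^{-M/3}$.
\item \emph{Janson's inequality.} Let $Y=\sum_AI_A$, where $I_A$ indicates that the set $A$ lies in a binomial random set, and let $\bar\Delta=\sum_{A\cap B\ne\emptyset}\E[I_AI_B]$, summed over ordered pairs including $A=B$. Then $\Pr(Y\le\E Y/2)\le\exp(-(\E Y)^2/(8\bar\Delta))$.
\item \emph{Bounded differences.} If $Y$ is a function of $M$ independent variables, and changing one of them changes $Y$ by at most $b$, then $\Pr(|Y-\E Y|\ge u)\le2\exp(-u^2/(2Mb^2))$. Consequently, $\E|Y-\E Y|^k=O_k\bigl((b\sqrt M)^k\bigr)$.
\end{itemize}

\subsection{Characteristic functions}
For $0\le q\le1/2$ and $\theta\in[0,\pi]$ we have
\begin{equation}\label{eq:bernoulli}
 |1-q+qe^{i\theta}|=\bigl(1-4q(1-q)\sin^2(\theta/2)\bigr)^{1/2}\le\exp(-q\theta^2/\pi^2).
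\end{equation}
Near the origin we use the following case of the central limit theorem of Barbour, Karo\'nski, and Ruci\'nski.

\begin{theorem}[{\cite[Theorem 2]{BKR}}]\label{thm:BKR}
Let $r\ge3$ and $p\le1/2$, and let $Z$ be a standard normal variable. For every bounded $h\colon\mathbb R\to\mathbb R$ with bounded derivative,
\[
 \bigl|\E h(X_r^*)-\E h(Z)\bigr|=O\bigl((\|h\|_\infty+\|h'\|_\infty)\,\psi^{-1/2}\bigr).
\]
\end{theorem}

Our last tool concerns polynomials in fair coins. Let $(x_u)_{u\in U}$ be finitely many independent uniform $\{0,1\}$-valued variables, and write $x_A=\prod_{u\in A}x_u$ for $A\subseteq U$.

\begin{lemma}\label{lem:poly}
Let $f=x_{A_1}+\dots+x_{A_M}$, where the sets $A_j\subseteq U$ may be empty or repeated, and each $u\in U$ lies in at most $\Delta$ of them, where $\Delta\ge1$. Then, for $0\le\theta\le1/(16\Delta)$,
\[
 \bigl|\E[e^{i\theta f}]\bigr|\le\exp\bigl(-\tfrac12\theta^2\Var f+64M\Delta^2\theta^3\bigr).
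\]
\end{lemma}

\begin{proof}
Fix a complex $z$ with $|z|\le1/(8\Delta)$. We show by induction on $|U|$ that every such $f$ satisfies
\begin{equation}\label{eq:zerofree}
 \E[e^{zf}]\ne0\qquad\text{and}\qquad\bigl|\E[x_Be^{zf}]\bigr|\le\bigl|\E[e^{zf}]\bigr|\quad\text{for all }B\subseteq U.
\end{equation}
This is clear if $U=\emptyset$. Otherwise fix $u\in U$. Let $f_0$ and $f_1$ be obtained from $f$ by setting $x_u$ to $0$ and to $1$, and put $Z_0=\E[e^{zf_0}]$ and $Z_1=\E[e^{zf_1}]$. We can pass from $f_0$ to $f_1$ by adding at most $\Delta$ monomials one at a time, and the induction hypothesis applies to each polynomial $g$ on the way. As
\[
 \E[e^{z(g+x_A)}]=\E[e^{zg}]+(e^z-1)\E[x_Ae^{zg}],
\]
each step multiplies the expectation by a factor within $|e^z-1|\le1/(4\Delta)$ of $1$. Hence $|Z_1/Z_0-1|\le e^{1/4}-1<1$. So $Z_1/Z_0$ has positive real part, and $|\E[e^{zf}]|=\frac12|Z_0+Z_1|\ge\frac12|Z_1|>0$. If $u\in B$, then the induction hypothesis also gives
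\[
 \bigl|\E[x_Be^{zf}]\bigr|=\tfrac12\bigl|\E[x_{B\setminus\{u\}}e^{zf_1}]\bigr|\le\tfrac12|Z_1|\le\bigl|\E[e^{zf}]\bigr|.
\]
Since $u$ was arbitrary and the case $B=\emptyset$ is trivial, \eqref{eq:zerofree} follows.

Thus $\log\E[e^{zf}]$ is analytic on the disc $|z|\le1/(8\Delta)$, and its derivative $\E[fe^{zf}]/\E[e^{zf}]=\sum_kh_kz^k$ has modulus at most $M$ there. We have $h_0=\E f$ and $h_1=\Var f$, and Cauchy's estimate gives $|h_k|\le M(8\Delta)^k$. Therefore
\[
 \Bigl|\log\E[e^{i\theta f}]-i\theta\,\E f+\tfrac12\theta^2\Var f\Bigr|\le M\theta\sum_{k\ge2}\frac{(8\Delta\theta)^k}{k+1}\le64M\Delta^2\theta^3,
\]
and it remains to take real parts.
\end{proof}

\section{Typical properties of random graphs}\label{sec:typical}

Fix $r\ge3$ and $S\subseteq[n]$ with $|S|\ge\alpha n$. For the rest of the paper, set
\[
 \eps\coloneqq\frac1{100s}\le\frac1{300}.
\]
Let $\Gamma$ contain each pair inside $S$ with probability $2p$ and each other pair with probability $p$, independently. Deleting each edge of $\Gamma[S]$ independently with probability $1/2$ produces $G\sim G_{n,p}$. In this coupling $\cF_S$ is determined by $\Gamma$, so
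\begin{equation}\label{eq:tworounds}
 \rho_r(n,S,\theta)\le\E\Bigl|\E\bigl[e^{i\theta X_r}\mid\Gamma\bigr]\Bigr|.
\end{equation}
For a pair $e$, let $d_e$ be the number of cliques of $\Gamma$ that contain $e$.

\begin{lemma}\label{lem:typical}
There is $\gamma=\gamma(r,\alpha)>0$ such that the following hold outside an event of negligible probability.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} $\Gamma[S]$ contains at least $2\gamma\lambda$ cliques, and $e(\Gamma)\le2n^2p$.
\item\label{T2} $d_e\le n^\eps D$ for every pair $e$.
\item\label{T3} If $\nu\le n^{-\eps}$, then at most $\gamma\lambda$ cliques of $\Gamma$ share an edge with another clique of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expected number of cliques in $\Gamma[S]$ is $\Theta(\lambda)$, and $\E[e(\Gamma)]\le n^2p$. By Janson's inequality, \eqref{eq:pairs}, and Chernoff's bound, \ref{T1} fails with probability $e^{-\Omega(\psi)}$ for a suitable $\gamma$.

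For the other two properties we bound moments in the usual way (compare~\cite{JOR}). Suppose that $W$ counts, with multiplicity, the members of a family of graphs on at most $2r$ vertices that lie in $\Gamma$. Expanding $W^k$ and summing over one factor at a time gives
\begin{equation}\label{eq:moments}
 \E[W^k]\le\Bigl(\max_J\E[W\mid J\subseteq\Gamma]\Bigr)^k,
\end{equation}
where $J$ ranges over the subgraphs of $K_n$ with at most $2rk$ vertices. A clique with exactly $j$ vertices in $V(J)$ has at least $s-\binom j2$ edges outside $J$. So, by~\eqref{eq:nuj}, for every $J$ with $O_k(1)$ vertices,
\begin{equation}\label{eq:attached}
 \E\bigl[\#\{\text{cliques of $\Gamma$ with at least two vertices in $V(J)$}\}\mid J\subseteq\Gamma\bigr]=O_k(D).
\end{equation}

Applying \eqref{eq:attached} to $J\cup e$, we obtain $\E[d_e^k]=O_k(D^k)$ from~\eqref{eq:moments}. By Markov's inequality and the union bound, \ref{T2} fails with probability $O_k(n^{2-\eps k})$ for every $k$.

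Finally, suppose that $\nu\le n^{-\eps}$, so that $D=1$ and $\lambda=\psi\le n^2$. Let $W$ be the number of ordered pairs of distinct cliques of $\Gamma$ with a common edge. By~\eqref{eq:nuj}, we have $\E W=O(\lambda\sum_{j=2}^{r-1}\nu_j)=O(\lambda n^{-\eps/r})$. Given $J\subseteq\Gamma$, the pairs having no edge in $J$ contribute at most $\E W$ in expectation. The other pairs contribute $O_k(1)$: apply \eqref{eq:attached} to $J$ to choose a clique $F$ that shares an edge with $J$, and then to $J\cup F$ to choose its partner. Hence \eqref{eq:moments} gives $\E[W^k]=O_k\bigl(\lambda^{k(1-\eps/(2r))}\bigr)$, and $\Pr(W>\gamma\lambda)=O_k(\psi^{-\eps k/(2r)})$ for every $k$.
\end{proof}

\section{Derivation of Theorem~\ref{thm:main} and Corollary~\ref{cor:CHZ} from Lemma~\ref{lem:key}}\label{sec:derivation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi(t)=\E[e^{itX_r^*}]$. Apply Lemma~\ref{lem:key} with $S=[n]$, $\theta=t/\sigma_r$, and $K=r+1$. As $\sigma_r^2=\Theta(\lambda D)$, there is $a=a(r)\in(0,1/2]$ such that
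\[
 |\varphi(t)|\le e^{-at^2}+O(\psi^{-r-1})\qquad\text{for }0\le t\le\pi\sigma_r.
\]
Note that $\sigma_r=O(\psi^r)$. Indeed, if $\nu\le1$ then $\sigma_r^2=\Theta(\psi)$, and otherwise $\psi=n^2p\ge n$ by~\eqref{eq:np2}, while $\sigma_r\le n^r$.

Set $L=\sqrt{(\log\psi)/a}$, which is at most $\pi\sigma_r$ because $\sigma_r^2=\Omega(\psi)$. For $x\in\cL_r$, Fourier inversion gives
\[
 \sigma_r\Pr(X_r^*=x)=\frac1{2\pi}\int_{-\pi\sigma_r}^{\pi\sigma_r}e^{-itx}\varphi(t)\diff t
 \qquad\text{and}\qquad
 \frac{e^{-x^2/2}}{\sqrt{2\pi}}=\frac1{2\pi}\int_{-\infty}^\infty e^{-itx}e^{-t^2/2}\diff t.
\]
Consequently,
\[
 \Phi_r(n,p)\le\int_0^L\bigl|\varphi(t)-e^{-t^2/2}\bigr|\diff t+2\int_L^\infty e^{-at^2}\diff t+O(\sigma_r\psi^{-r-1}).
\]
By Theorem~\ref{thm:BKR}, applied to $\cos(tx)$ and $\sin(tx)$, the first integrand is $O((1+t)\psi^{-1/2})$. So the first term is $O(\psi^{-1/2}\log\psi)$, and the other two are $O(1/\psi)$.
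\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CHZ}]
The assumption on $p$ gives $\lambda\to\infty$ and $n^2p\to\infty$, so $\psi\to\infty$ and $\Phi_r(n,p)=o(1)$. Observe that $\nu\ge1$ exactly when $p\ge n^{-1/m_2(K_r)}$, and that $\frac3{2r}\le\frac2{r+1}$. In the first two ranges we therefore have $\psi=n^2p$, and Theorem~\ref{thm:main} gives $\Phi_r(n,p)=O\bigl((\log n)/(n\sqrt p)\bigr)$. This implies the first bound, and also the second, since $1/(n\sqrt p)\le p^{3/2}$ by~\eqref{eq:np2}. In the third range $D\le(\log n)^{4r}$, so $\Phi_r(n,p)=O\bigl((\log n)^{2r+1}/\sqrt\lambda\bigr)$. In the fourth range $\psi=\lambda$ for large $n$.
\end{proof}

\section{Proof of Lemma~\ref{lem:key} for sparse graphs and for low frequencies}\label{sec:low}

We argue by induction on $r$. For $r=2$ we have $D=1$ and $\lambda=n^2p$, and \eqref{eq:bernoulli} gives $\rho_2(n,S,\theta)\le\exp\bigl(-\binom{|S|}2p\theta^2/\pi^2\bigr)$, as required. Now let $r\ge3$, and assume the lemma for $r-1$ and every $\alpha$.

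The two cases of this section do not use the induction hypothesis. By \eqref{eq:tworounds} and Lemma~\ref{lem:typical}, in each of them it suffices to fix a graph $\Gamma$ satisfying \ref{T1}--\ref{T3} and to show that
\begin{equation}\label{eq:goal}
 \bigl|\E[e^{i\theta X_r}\mid\Gamma]\bigr|\le\exp\bigl(-\Omega(\theta^2\lambda D)\bigr).
\end{equation}

\subsection{Sparse graphs: $\nu\le n^{-\eps}$}
By \ref{T1} and \ref{T3}, at least $\gamma\lambda$ cliques of $\Gamma[S]$ share no edge with any other clique of $\Gamma$. Each survives in $G$ with probability $2^{-s}$, independently of all the other cliques of $\Gamma$. Since $D=1$, the bound \eqref{eq:goal} follows from \eqref{eq:bernoulli} for every $\theta\in[0,\pi]$.

\subsection{Low frequencies: $\nu>n^{-\eps}$ and $\theta\nu\le n^{-4\eps}$}
Here $D\le n^\eps\nu$, so $\theta D\le n^{-3\eps}$. Let $U$ be the edge set of $\Gamma[S]$, and for $e\in U$ let $x_e$ indicate that $e\in G$. Up to an additive constant, $X_r$ equals
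\[
 f=\sum_Fx_{E(F)\cap U},
\]
where $F$ runs over the cliques of $\Gamma$ with an edge in $U$. There are at most $M\coloneqq\sum_{e\in U}d_e$ terms, and $M\ge2\gamma\lambda$ by~\ref{T1}. For sets $A,B\subseteq U$ of size at most $s$,
\[
 \Cov(x_A,x_B)=2^{-|A|-|B|}\bigl(2^{|A\cap B|}-1\bigr)\ge4^{-s}|A\cap B|.
\]
Summing over pairs of terms, and then using $d_e^2\ge d_e$, the Cauchy--Schwarz inequality, and \ref{T1}, we get
\[
 4^s\Var f\ge\sum_{e\in U}d_e^2\ge\max\Bigl\{M,\frac{M^2}{2n^2p}\Bigr\}\ge M\max\{1,\gamma\nu\}=\Omega(MD).
\]
By \ref{T2}, Lemma~\ref{lem:poly} applies with $\Delta=n^\eps D$, as $\theta\Delta\le n^{-2\eps}$. Its cubic term is at most
\[
 64Mn^{2\eps}D^2\theta^3\le64n^{-\eps}\cdot\theta^2MD.
\]
Hence $|\E[e^{i\theta f}]|\le\exp(-\Omega(\theta^2MD))$, which proves~\eqref{eq:goal}.

\section{Proof of Lemma~\ref{lem:key} for high and medium frequencies}\label{sec:high}

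It remains to consider $\nu>n^{-\eps}$ and $\theta\nu>n^{-4\eps}$. We show that $\rho_r(n,S,\theta)$ is then negligible. The graph $\Gamma$ plays no further role.

Let $T\subseteq S$ with $1\le|T|\le|S|/2$. For $v\in T$, let $\xi_v$ be the set of neighbours of $v$ in $S\setminus T$. Write $\E_T$ for the expectation over the independent sets $(\xi_v)_{v\in T}$, with all other pairs held fixed. Only pairs inside $S$ are averaged, so
\begin{equation}\label{eq:ET}
 \rho_r(n,S,\theta)\le\E\bigl|\E_T[e^{i\theta X_r}]\bigr|.
\end{equation}
Let $Y_v$ be the number of cliques of $G$ whose only vertex in $T$ is $v$, and put $\varphi_v(u)=\E_T[e^{iuY_v}]$. Under $\E_T$, the variable $Y_v$ is a function of $\xi_v$ alone. The next lemma is the only place where the induction hypothesis is used.

\begin{lemma}\label{lem:vertex}
Suppose that $\nu>n^{-\eps}$, that $v\in T$, and that $n^\eps\sqrt p/\nu\le u\le\pi$. Then $\E|\varphi_v(u)|^2=O_K(n^{-K})$ for every $K>0$.
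\end{lemma}

\begin{proof}
Let $N$ be the set of neighbours of $v$ outside $T$, and obtain $N'$ from $N$ by replacing $\xi_v$ with an independent copy. Write $Q(A)$ for the number of copies of $K_{r-1}$ in $G[A]$. Then $Y_v=Q(N)$, so
\[
 \E|\varphi_v(u)|^2=\E\bigl[e^{iuQ(N)}e^{-iuQ(N')}\bigr].
\]
Condition on $N$ and $N'$, and set $n'=|N|$ and $S'=N\setminus N'$. The graph $G[N]$ is a copy of $G_{n',p}$, and $Q(N')$ does not depend on the pairs inside $S'$. Averaging over these pairs first, we obtain
\begin{equation}\label{eq:induction}
 \Bigl|\E\bigl[e^{iuQ(N)}e^{-iuQ(N')}\mid N,N'\bigr]\Bigr|\le\rho_{r-1}(n',S',u),
\end{equation}
where $N$ is identified with $[n']$.

By \eqref{eq:np2} we have $np^2\ge n^{-\eps}$, and so $np\ge n^{(1-\eps)/2}$. Both $n'$ and $|S'|$ are binomial, with $\E n'\le np$ and $\E|S'|=|S\setminus T|\,p(1-p)\ge\alpha np/4$. By Chernoff's bound, outside an event of probability $e^{-\Omega(np)}$,
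\[
 \alpha np/8\le|S'|\le n'\le2np.
\]
In this case $|S'|\ge\alpha n'/16$, and the parameters \eqref{eq:parameters} for $K_{r-1}$ in $G_{n',p}$ satisfy
\[
 \lambda'=\Theta(\lambda/n)=\Theta(np\nu),\qquad\nu'=\Theta\Bigl(\frac\nu{np^2}\Bigr),\qquad\psi'=\Theta\bigl(np\min\{\nu,np^2\}\bigr)=\Omega(n^{1/3}).
\]
In particular, $u^2\lambda'D'\ge u^2\lambda'\nu'=\Theta(u^2\nu^2/p)=\Omega(n^{2\eps})$. By the induction hypothesis, with $\alpha/16$ in place of $\alpha$, the right-hand side of \eqref{eq:induction} is $O_K(n^{-K})$ for every $K$.
\end{proof}

\subsection{High frequencies: $\theta\nu\ge n^\eps\sqrt p$}
Take $T=\{v\}$ for any $v\in S$. As $X_r-Y_v$ does not depend on $\xi_v$, \eqref{eq:ET} gives $\rho_r(n,S,\theta)\le\E|\varphi_v(\theta)|$. This is negligible by Lemma~\ref{lem:vertex} and the Cauchy--Schwarz inequality.

\subsection{Medium frequencies: $n^{-4\eps}<\theta\nu<n^\eps\sqrt p$}
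This range is empty unless $p>n^{-10\eps}$, and then $\nu\ge n^{r-2-10\eps s}=n^{r-2.1}$. Take any $T\subseteq S$ of size $m\coloneqq\lceil n^{11\eps}\rceil$, and set
\[
 j\coloneqq\bigl\lceil n^\eps\sqrt p/(\theta\nu)\bigr\rceil\le2n^{5\eps}.
\]
Then $n^\eps\sqrt p/\nu\le j\theta\le2n^\eps/\nu\le1$, so Lemma~\ref{lem:vertex} applies with $u=j\theta$. Let $\cE$ be the event that $|\varphi_v(j\theta)|\le1/2$ for all $v\in T$. It is determined by the pairs held fixed under $\E_T$, and by Markov's inequality and the union bound it fails with negligible probability. By~\eqref{eq:ET}, it suffices to show that $|\E_T[e^{i\theta X_r}]|$ is negligible on $\cE$.

If $Y_v'$ is an independent copy of $Y_v$ under $\E_T$, then $1-|\varphi_v(u)|^2=2\,\E_T[\sin^2(u(Y_v-Y_v')/2)]$. The inequality $|\sin jx|\le j|\sin x|$ therefore shows that, on $\cE$,
\begin{equation}\label{eq:damping}
 1-|\varphi_v(\theta)|^2\ge\frac{1-|\varphi_v(j\theta)|^2}{j^2}\ge\frac3{4j^2}\qquad\text{for every }v\in T.
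\end{equation}

To multiply these bounds together, write
\[
 X_r=X_0+\sum_{v\in T}Y_v+R,\qquad R\coloneqq\sum_F\bigl(\mathbf 1[F\subseteq G]-\E_T\mathbf 1[F\subseteq G]\bigr),
\]
where $F$ runs over the cliques of $K_n$ with at least two vertices in $T$, and $X_0$ does not depend on the sets $\xi_v$. Under $\E_T$, the variable $R$ is centred and depends on at most $mn$ edge indicators, each of which changes it by at most $mn^{r-3}$. Since $\theta\le n^{\eps+2.1-r}$, we have
\[
 \theta\cdot mn^{r-3}\sqrt{mn}=O(n^{17.5\eps-0.4})=O(n^{-1/4}).
\]
The bounded differences inequality gives $\E_T|\theta R|^k=O_k(n^{-k/4})$ for every positive integer $k$. Expanding $e^{i\theta R}$ by Taylor's theorem, and using $\theta\le1$, we get
\[
 \bigl|\E_T[e^{i\theta X_r}]\bigr|\le\sum_{\ell=0}^{k-1}\Bigl|\E_T\Bigl[R^\ell\prod_{v\in T}e^{i\theta Y_v}\Bigr]\Bigr|+O_k(n^{-k/4}).
\]
For $\ell<k$, the power $R^\ell$ is a sum of at most $n^{rk}$ terms, each of modulus at most $1$ and each depending on at most $rk$ of the sets $\xi_v$. In the expectation of such a term times $\prod_ve^{i\theta Y_v}$, every other vertex $v\in T$ contributes an independent factor $\varphi_v(\theta)$. By \eqref{eq:damping} and $m/j^2\ge n^\eps/4$, on $\cE$ we therefore have
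\[
 \bigl|\E_T[e^{i\theta X_r}]\bigr|\le kn^{rk}\Bigl(1-\frac3{4j^2}\Bigr)^{(m-rk)/2}+O_k(n^{-k/4})=O_k(n^{-k/4}).
\]
As $k$ is arbitrary, this is negligible. All cases are now covered, and Lemma~\ref{lem:key} is proved.\qed

\end{document}
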